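# One game for the ∃ℝ-hardness of Nash equilibrium problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthelsen and Hansen proved that the standard decision problems about Nash equilibria are ∃ℝ-hard for three-player zero-sum games, unless they become trivial there. They also treated Pareto optimal, strong, irrational, symmetric and nonsymmetric equilibria. We derive all of these hardness results, for every fixed number m ≥ 3 of players, from one game whose equilibria are found by a single dominance argument. We also show that deciding the existence of a strong equilibrium is ∃ℝ-complete for three-player zero-sum games, which they left open.

## 1. Results

Fix m ≥ 3. Games have m players and are given by tables of rational payoffs. We write σ = (σ₁, …, σₘ) for a mixed profile, uᵢ(σ) for its expected payoffs, and Δ(I) for the set of distributions on I. "Equilibrium" means Nash equilibrium.

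A game is *zero-sum* if the payoffs always sum to 0. It is *symmetric* if the players have the same actions, and each payoff is the same function of the player's own action and the multiset of the opponents' actions. A profile is *symmetric* if all σᵢ are equal. It is *Pareto optimal* if no profile is at least as good for everyone and better for someone. It is *strong* if no nonempty coalition can change its members' strategies so that all of them strictly gain.

The class ∃ℝ consists of the problems that reduce, by polynomial-time many-one reductions, to the existential theory of the reals.

Each problem below asks whether a game has an equilibrium σ with the stated property. The rational θ, the integer k and the action sets Tᵢ are part of the input. Conditions involving i must hold for every player i.

| No. | Property of σ | No. | Property of σ |
|---|---|---|---|
| 1 | it is not the only equilibrium | 9 | uᵢ(σ) ≥ θ |
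| 2 | all probabilities are at most θ | 10 | uᵢ(σ) ≤ θ |
| 3 | σᵢ uses at least k actions | 11 | the total payoff is at least θ |
| 4 | supp σᵢ ⊇ Tᵢ | 12 | the total payoff is at most θ |
| 5 | supp σᵢ ⊆ Tᵢ | 13 | it is not Pareto optimal |
| 6 | some probability is irrational | 14 | it is Pareto optimal |
| 7 | it is not strong | 15 | it is strong |
| 8 | σᵢ uses at most k actions | 16 | all probabilities are rational |

In the *symmetric version* of a problem, the game is symmetric, the Tᵢ coincide, and only symmetric equilibria count.

**Theorem 1** (Berthelsen and Hansen [BH], incorporating the earlier results credited below).

- **(a)** Problems 1–10 are ∃ℝ-hard for zero-sum games. Problems 11–15 are ∃ℝ-hard for general games.
- **(b)** The symmetric versions of Problems 1–15 are ∃ℝ-hard. So is deciding whether a symmetric game has a nonsymmetric equilibrium.
- **(c)** All problems in (a) and (b), except the two versions of Problem 6, belong to ∃ℝ.
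- **(d)** Consider solvability of quadratic equations over ℚ, under the promise that a solvable system has a rational solution in the unit ball. This reduces in polynomial time to Problem 16 for zero-sum games, and to the symmetric version of Problem 16.

### Previous work

Schaefer and Štefankovič [SS] proved Problem 2 ∃ℝ-complete. Garg, Mehta, Vazirani and Yazdanbod [GMVY] added Problems 1, 4, 5 and 9, and the first symmetric versions. Bilò and Mavronicolas [BM] added Problems 7, 8 and 10–13, and further symmetric versions, by a parametric reduction from Problem 5. Hansen [H] gave a direct reduction from quadratic equations to Problem 2.

The simplest proof of Theorem 1 that I know is that of [BH], which builds on [H]. The recent hardness proof of Hansen and Nie [HN] for quasi-strict equilibria follows the same pattern. Two players propose a solution, and a third chooses an equation to test.

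That base game can have equilibria that are not solutions. To remove them, [BH] add an outside action, condition on its not being played, and analyse an induced 2×2×2 game. Their results use five gadget games, two of whose analyses are omitted. The symmetric problems need a symmetrization of the base game, its own equilibrium analysis, and a second series of extensions.

### What is new

The main contribution is the proof. **The players who propose a solution play the zero game, and the tests are their outside options.** There is then no base game to analyse, and no conditioning or induced game. One lemma lists all equilibria. The same lemma covers zero-sum games, symmetric games and every m ≥ 3.

We also obtain two statements that I have not found in the literature. The first needs no extra argument. The second answers the open question in [BH, §1.1].

**Theorem 2.**

- **(a)** The symmetric versions of Problems 1–8, and the existence of a nonsymmetric equilibrium, are ∃ℝ-hard for games that are both symmetric and zero-sum.
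- **(b)** Problem 15 is ∃ℝ-complete for zero-sum games.

Several ingredients are borrowed. Signed polynomial tests come from [H]. Deviations that punish invalid encodings, together with a default equilibrium, appear in two-player NP-hardness proofs [GZ, CS]. Varying an attached gadget is a theme of [BM, BH]. Forcing an irrational coordinate, and using a cyclic game to force large supports, are as in [BH].

The only outside result used for ∃ℝ-hardness in Theorem 1 is that real solvability of quadratic equations is ∃ℝ-complete [BSS, SS]. The standard passage to bounded solutions, which [BH] cite, is proved in the appendix.

## 2. The game

The game is built from three pieces of data:

- a finite set I;
- functions t₀, …, t_{N−1} : I^{m−1} → ℚ, called *tests*, with t₀ = 0;
- an m-player *fallback game* F in which everyone has the action set O = {0, …, N−1}.

Tests extend to independent mixed arguments by taking expectations. Let L be an integer larger than the absolute value of every test value and every payoff of F.

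In the game Γ, each player chooses either an element of I, and is *in*, or an element of O, and is *out*. The payoffs are as follows.

1. If nobody is out, everyone gets 0.
2. If only player i is out, with action b, then each opponent pays her t_b(a₋ᵢ). Here a₋ᵢ lists the opponents' actions in the order of the players.
3. If at least two players are out, but not all, then each player who is in pays L to each player who is out.
4. If everyone is out, they play F.

If F is zero-sum, so is Γ. If F is symmetric and the tests are symmetric functions, then Γ is symmetric.

**Lemma.** The equilibria of Γ are exactly the equilibria of F and the profiles σ ∈ Δ(I)^m that *pass the tests*, meaning that t_b(σ₋ᵢ) ≤ 0 for all b and i.

*Proof.* Compare a player's payoff from any action in I with her payoff from action 0.

| Number s of opponents out | Action in I | Action 0 |
|---|---|---|
| s = 0 | 0 | 0 |
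| s = 1 | less than L | (m−2)L |
| 1 < s < m−1 | −sL | (m−1−s)L |
| s = m−1 | −(m−1)L | more than −L |

Action 0 is never worse, and it is strictly better whenever an opponent is out. So if a player is in with positive probability in an equilibrium, all her opponents are in with probability 1. Applying this to one of the opponents shows that she is too. Hence either everyone is surely out or everyone is surely in.

If everyone is out, going in pays less than any payoff of F. So the profile is an equilibrium of Γ exactly when it is one of F. If everyone is in, every action in I pays player i zero, and action b ∈ O pays her (m−1)t_b(σ₋ᵢ). So the profile is an equilibrium exactly when it passes the tests. ∎

## 3. The tests

We use the following standard form of quadratic solvability. It is due to Schaefer [S] and is proved in the appendix.

**Fact.** Given a system S of integer polynomial equations of degree at most 2 in z₁, …, z_d, it is ∃ℝ-hard to distinguish "S has a solution in [−1,1]^d" from "S has no real solution".

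Let I consist of symbols α, β, γ and j⁺, j⁻ for 1 ≤ j ≤ d. Let X be the set of x ∈ Δ(I) such that

$$x_\alpha=\tfrac12,\qquad x_\beta^2=\tfrac1{32},\qquad\text{and the numbers } z_j=4d\,(x_{j^+}-x_{j^-})\text{ solve }S.$$

If S has no solution, X is empty. If z ∈ [−1,1]^d solves S, put x_{j^±} = max(±z_j, 0)/(4d). These coordinates sum to at most 1/4, and 1/√32 < 1/4, so we obtain a point of X by putting the remaining mass on γ. Thus deciding whether X ≠ ∅ is ∃ℝ-hard.

Besides t₀ = 0, we use two kinds of tests.

- *Equation tests.* Write each equation defining X as p(x) = Σ c_{aa′} x_a x_{a′} + Σ c_a x_a + c = 0. Include the two tests ±(c_{a₁a₂} + c_{a₁} + c), viewed as functions of (a₁, …, a_{m−1}). Their values at (x, …, x) are ±p(x).
- *Agreement tests.* For every a ∈ I and all positions j and l, include the test 1[a_j = a] − 1[a_l = a].

Any two players are both opponents of a third. So a profile passes the agreement tests exactly when all players use the same strategy. The Lemma gives

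$$\{\text{equilibria of }\Gamma\}=\{\text{equilibria of }F\}\ \cup\ \{(x,\dots,x):x\in X\}.\tag{1}$$

Call the members of the last set *solution equilibria*. They give everyone payoff 0.

For the symmetric versions, replace each test by its average over all permutations of its arguments. This does not change its value at (x, …, x). So when F is symmetric, Γ is symmetric, and the Lemma gives (1) with "symmetric equilibria" on both sides.

Since m is fixed, all the games below are computable from S in polynomial time.

## 4. Hardness

By (1), it suffices to arrange that solution equilibria have the property in question and equilibria of F do not. The arguments apply to the original and the averaged tests alike. Each one therefore also proves the symmetric version, with one marked exception that is covered separately.

Unless stated otherwise, F is the game in which **each player pays the number she chose to every opponent**. It is symmetric and zero-sum. Action 0 is strictly dominant, so its only equilibrium is **0** = (0, …, 0), with all payoffs zero.

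**Problems 1–6.** Take θ = 1/2 in Problem 2, k = 2 in Problem 3, Tᵢ = {α} in Problem 4, and Tᵢ = I in Problem 5. Every x ∈ X has x_α = 1/2 and x_β irrational, whereas **0** is pure and lies outside I. So each of the six answers is yes exactly when X ≠ ∅.

**Problem 7.** Action 0 never gives a negative payoff in Γ. If a coalition deviates from **0**, the other players therefore get at least 0, and the coalition's total is at most 0. So **0** is strong. A solution equilibrium is not strong, since two players who go out together each get (m−2)L > 0.

**Problem 8.** Take k = |I|, so that all solution equilibria qualify. Add zero tests until N > 2mk. Let F be rock–paper–scissors modulo N: a player choosing b collects 1 from each player choosing b−1. This game is symmetric and zero-sum. The uniform strategy guarantees 0, so all equilibrium payoffs are 0.

In an equilibrium of F, let w(b) be the expected number of opponents of player 1 who choose b. Action b+1 pays her w(b) − w(b+2), which must be at most 0. Thus w(b) > 0 implies w(b+2) > 0. Her opponents together use at least N/2 > mk actions, so one of them uses more than k.

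For the remaining problems, return to the default F. We use the fact that adding to a player's payoff a function of her opponents' actions does not change the equilibria.

**Problems 9 and 10, zero-sum case.** Let player 1 pay one extra unit to player 2 whenever player 3 is out. Solution equilibria still pay (0, …, 0), while **0** now pays (−1, 1, 0, …, 0). Take θ = 0. This is the one step that breaks symmetry; the next step covers the symmetric versions.

**Problems 9–15.** Starting again from Γ, give each player an extra λ for every opponent who is out. Solution equilibria pay everyone 0, and **0** pays everyone (m−1)λ. In any profile, the total payoff is (m−1)λ times the expected number of players who are out. A profile that maximizes the total is Pareto optimal. Take θ = 0.

- Let λ = 1. Then **0** maximizes the total, and everyone strictly prefers it to any solution equilibrium. This settles Problems 10, 12 and 13.
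- Let λ = −K, where K is m times the largest absolute payoff of Γ. Every profile in Δ(I)^m maximizes the total, and everyone strictly prefers it to **0**. This settles Problems 9, 11 and 14, and shows that **0** is not strong.

For Problem 15 it remains to check that solution equilibria are strong when λ = −K. No single player can gain, so let a coalition of at least two players deviate. In each pure outcome, either everyone is in and gets 0, or some member is out and another member is fined K. In both cases the coalition's total is at most 0.

**Nonsymmetric equilibria.** Let each player who is in also choose a *role* in {1, …, m}, as in classical symmetrizations (see [GMVY]). That is, apply the Lemma to {1, …, m} × I, with the default F and these symmetric tests:

- a *collision test*, equal to 1 if two of its arguments have the same role, and to 0 otherwise;
- for each original, unaveraged test t of Section 3, the test that sorts its arguments by role and applies t to their I-components, with value 0 if two roles coincide.

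A profile passes the collision test exactly when no role is used with positive probability by two players. There are m players and m roles, so this means that each player has one fixed role of her own. Once the players are renumbered by role, the remaining tests are those of Section 3.

Hence equilibria with everyone in exist exactly when X ≠ ∅, and all of them are nonsymmetric. The only other equilibrium is **0**, which is symmetric.

This proves Theorem 1(a) and (b). The symmetric games used for Problems 1–8 and for nonsymmetric equilibria are zero-sum, which proves Theorem 2(a). ∎

### Rational equilibria

To prove Theorem 1(d), drop the equation for x_β from the definition of X. Under the promise, X then has a rational point exactly when S has a rational solution. By (1), we need only a zero-sum F with no rational equilibrium, and a symmetric F with no rational symmetric equilibrium. Games with actions 0 and 1 suffice, since the other elements of O can be copies of action 1.

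*Symmetric case.* Action 0 pays 1. Action 1 pays 2 if all opponents choose 0, and pays 0 otherwise. Neither pure symmetric profile is an equilibrium. So in a symmetric equilibrium, the probability p of action 0 satisfies 2p^{m−1} = 1 and is irrational.

*Zero-sum case* (a variant of a game in [BH]). At the action profile b, player 1 pays each of players 2 and 3 the amount

$$2b_1\big((1+b_2)(1+b_3)-2\big)-b_2-b_3 .$$

Any other players get 0. In an equilibrium, let p, q, r be the probabilities with which players 1, 2, 3 choose action 1. The advantages of action 1 over action 0 for these players are

$$4\big(2-(1+q)(1+r)\big),\qquad 2p(1+r)-1,\qquad 2p(1+q)-1 .$$

If p = 0, then q = r = 0, which forces p = 1. If p = 1, then q = r = 1, which forces p = 0. So 0 < p < 1 and (1+q)(1+r) = 2.

If q > r, then player 2's advantage is nonnegative and player 3's is strictly larger. This forces r = 1, a contradiction. The case r > q is the same. Hence q = r = √2 − 1. ∎

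## 5. Membership in ∃ℝ

We prove Theorem 1(c). Being a (symmetric) equilibrium is a polynomial-size system of polynomial inequalities in σ. Except in Problems 14 and 15, the additional property is directly existential. Where needed, one guesses a second equilibrium, 0/1 indicators of the supports, or an improving deviation.

For Problems 14 and 15 we follow the small-support idea of [HHMS, GRS, BH], but without an auxiliary game or a quantifier elimination algorithm. We use two textbook theorems:

- *Carathéodory:* a convex combination of points of ℝ^m is a convex combination of at most m+1 of them.
- *Tarski:* every first-order formula over the ordered field ℝ is equivalent to a quantifier-free one with integer coefficients.

Suppose a coalition B deviates from σ to a profile τ. (For Pareto optimality, B consists of all players.) For i ∈ B, the vector u(τ) ∈ ℝ^m is a convex combination of the vectors u(a, τ₋ᵢ). So τᵢ can be replaced by a strategy on at most m+1 actions without changing u(τ). Do this for each member in turn. It therefore suffices to exclude deviations in which each member mixes over a list of m+1 actions, with repetitions allowed.

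There are polynomially many choices of B and of the lists. For each choice, "there is no improving deviation on these lists" is a first-order statement about a constant number of reals. These are the uᵢ(σ), and the uᵢ(a_B, σ₋B) with a_B drawn from the lists. The statement depends only on m, B and the problem, so it is equivalent to a fixed quantifier-free formula.

Substitute into these formulas the polynomials in σ that give those reals. Take the conjunction over all choices, add the (symmetric) equilibrium conditions, and quantify σ existentially. The resulting sentence is computable in polynomial time. This completes the proof of Theorem 1. ∎

## 6. Strong equilibria in zero-sum games

This section proves Theorem 2(b) and is not needed for Theorem 1. Membership was just shown. For hardness we may take m = 3, since extra players with one action and payoff 0 change nothing.

Use the unaveraged tests of Section 3. For y₁, y₂ ∈ Δ(I), we have t_b(y₁, y₂) ≤ 0 for all b exactly when y₁ = y₂ ∈ X.

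First decide, by linear programming, whether some distribution P on I × I satisfies E_P[t_b] ≤ 0 for all b. If none does, then X is empty, because x ∈ X would give P = x ⊗ x. In that case output a fixed zero-sum game with no strong equilibrium: the prisoner's dilemma, with a one-action third player who covers the payoffs.

Otherwise output the base game of [H, BH] for these tests. Players 1 and 2 choose a₁, a₂ ∈ I. Player 3 chooses b and receives t_b(a₁, a₂) from each of them.

If x ∈ X, then (x, x, 0) is strong. Players 1 and 2 get 0 against t₀ whatever they do. Player 3 cannot gain alone, because x passes the tests. No coalition containing player 3 and another player can gain, because their interests are opposite.

Conversely, let (y₁, y₂, ρ) be strong, with payoffs (−v, −v, 2v). Averaging over P shows that some pair (a₁, a₂) has Σ_b ρ_b t_b(a₁, a₂) ≤ 0. Players 1 and 2 could both get at least 0 by moving to this pair, so v ≤ 0. Player 3 is playing a best response, so t_b(y₁, y₂) ≤ v ≤ 0 for all b. Hence X ≠ ∅. ∎

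## Appendix. Proof of the Fact

The Fact is not new, and the proof uses the classical deformation method [GV, C, BPR]. It is included so that no bound from real algebraic geometry has to be assumed.

We reduce from unrestricted real solvability of quadratic equations in z₁, …, z_d. Let f be the sum of the squares of the given polynomials, so deg f ≤ 4. The *norm* of a polynomial is the sum of the absolute values of its coefficients. It is submultiplicative. Let H be the maximum of 1 and the norms of the derivatives ∂_l f.

**Claim.** If f has a real zero, it has one whose coordinates are at most R = (1 + H^{2d})^{5^d} in absolute value.

*Proof.* Let y be a zero of f, and let g(z) = Σ z_l⁶. For s = 1, 2, …, let z^{(s)} minimize g + 6sf on ℝ^d. Then g(z^{(s)}) + 6s f(z^{(s)}) ≤ g(y). So the sequence is bounded, and a subsequence converges to a zero z* of f. The gradient vanishes at z = z^{(s)}, which gives

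$$z_l^5=-s\,\partial_l f(z)\qquad(1\le l\le d).\tag{2}$$

Let v(z) be the vector of the 5^d monomials whose exponents are all at most 4. Fix j. Multiplying an entry of v by z_j gives a monomial of degree at most 4d+1. Rewrite it in rounds: in every term divisible by some z_l⁵, replace one such factor using (2).

Each replacement lowers the degree in z by at least 2, so at most 2d rounds occur. Each round multiplies the norm in ℤ[s, z] by at most H. We obtain a square matrix M(s) over ℤ[s], each row of total norm at most H^{2d}, such that

$$z_j\,v(z)=M(s)\,v(z)\qquad\text{at }z=z^{(s)}.$$

One entry of v is 1, so z_j^{(s)} is an eigenvalue of M(s). The integer polynomial χ(s, ξ) = det(ξ·Id − M(s)) is monic in ξ, hence nonzero. Its norm is at most the product of the row norms of ξ·Id − M(s), which is at most R.

Let s^h be the highest power of s in χ, and let χ_h(ξ) ≠ 0 be its coefficient. Divide χ(s, z_j^{(s)}) = 0 by s^h and pass to the limit along the subsequence. This gives χ_h(z*_j) = 0. A root of a nonzero integer polynomial is bounded in absolute value by its norm, so |z*_j| ≤ R. ∎

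Choose the least r with 2^{2^r} ≥ R. It is polynomial in the input size, and any polynomial upper bound on it also works. Add variables e₀, …, e_r and the equations 2e₀ = 1 and e_{i+1} = e_i², which force e_r = 2^{−2^r}. Replace each original polynomial p(z) by the quadratic form e_r² p(z/e_r).

The solutions in z are now the old solutions scaled by e_r. If there are none, the new system is unsolvable. Otherwise the Claim gives a solution with all coordinates in [−1, 1]. ∎
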